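\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\EE{\mathcal{E}}
\def\Fire{\mathbf{F}}
\def\Pers{\mathbf{P}}
\def\mn{\medskip\noindent}

\begin{document}

\title{The one-dimensional SIRS epidemic \\ with long-lasting immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each site of $\ZZ$ is infected, susceptible or immune. Infection passes to a susceptible neighbor at rate $\lambda$, infected sites become immune at rate 1, and immunity is lost at rate $\mu$. We show that as $\mu\to0$ the infection rate needed for survival is doubly exponential in $1/\mu$. The epidemic dies out when $\lambda\le\exp(e^{A_1/\mu})$, while it survives and has a nontrivial stationary distribution when $\lambda\ge\exp(e^{A_2/\mu})$. The best earlier extinction criterion reaches values of $\lambda$ of order $1/\mu$.
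\end{abstract}

\section{Introduction}

Many diseases leave a recovered patient protected for a period that is finite but far longer than the illness. The standard description of this situation is the SIRS model, in which individuals cycle through the states susceptible, infected and recovered. In a well-mixed population the length of the immune period has no bearing on whether the disease can become endemic. All that matters is whether one case produces more than one new case when everyone is susceptible. Space changes the picture, because an outbreak surrounds itself with immune individuals. The same rules describe a forest in which trees burn quickly and grow back slowly, and we will borrow some words from that interpretation.

We consider the model on the integers, where the obstruction is most severe. The state at time $t$ is $\xi_t:\ZZ\to\{1,0,-1\}$, with $1=$ infected, $0=$ susceptible and $-1=$ immune. Writing $N_1$ for the number of infected nearest neighbors of a site, the transitions are
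\begin{align*}
0\to 1 &\text{ at rate } \lambda N_1\\
1\to -1 &\text{ at rate }1\\
-1\to 0&\text{ at rate }\mu.
\end{align*}
This system is also called the contact process with temporary immunity. The usual coupling does not make it attractive, since an extra infection creates an extra immune site.

In 1991 Durrett and Neuhauser \cite{DN} studied the model on $\ZZ^2$. They showed that if the epidemic with permanent immunity is supercritical, then there is a nontrivial stationary distribution for every $\mu>0$. Andjel and Schinazi \cite{AS} found nontrivial stationary distributions in every dimension for suitable parameters. In 1998 van den Berg, Grimmett and Schinazi \cite{BGS} proved that the line behaves differently from the plane: for any fixed $\lambda$, the epidemic on $\ZZ$ dies out once $\mu$ is small. Simulations and pair approximations can be found in Joo and Lebowitz \cite{JL}.

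The strongest results on $\ZZ$ are in a 2026 paper of Mountford, Santos, Terra and Vares \cite{MSTV}. They prove survival from finite sets when $\lambda$ exceeds the critical value of the contact process and $\mu$ is large, together with limit theorems in that regime. In the other direction they show that the epidemic dies out if
$$
\frac{\mu\lambda(1+2\lambda)}{(1+\mu)(1+\lambda)}<1,
$$
which for small $\mu$ means $\lambda<(1+o(1))/(2\mu)$. We know of no published survival result on $\ZZ$ for small $\mu$.

Our goal is to find the size of the critical value as $\mu\to0$. Let $\theta(\lambda,\mu)$ be the probability that the infection lasts forever when it starts from one site in a susceptible population. We do not assume that $\theta$ is monotone, so there are two critical values,
$$
\lambda_-(\mu)=\inf\{\lambda:\theta(\lambda,\mu)>0\},\qquad \lambda_+(\mu)=\sup\{\lambda:\theta(\lambda,\mu)=0\}.
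$$

\begin{theorem}\label{main}
There are constants $0<A_1<A_2<\infty$ so that for all small $\mu$
$$
A_1/\mu\le\log\log\lambda_-(\mu)\le\log\log\lambda_+(\mu)\le A_2/\mu .
$$
\end{theorem}

This follows from Theorems \ref{die} and \ref{live} below. Our constants are far apart, and we do not prove that $\mu\log\log\lambda_\pm(\mu)$ has a limit.

A heuristic explains the two exponentials. Suppose that the descendants of one infected site last for time $t$ with probability $p(t)$. By then the nearby immune territory contains runs of about $e^{\mu t}$ susceptible sites. Burning such a run gives $e^{\mu t}$ chances to last for another $t$ units of time, which suggests
$$
p(2t)\approx e^{\mu t}p(t)^2 .
$$
Thus the decay rate $-t^{-1}\log p(t)$ starts near 1 and drops by an amount of order $\mu$ each time $t$ doubles. It reaches 0 when $\log t$ is of order $1/\mu$. A fire goes out on its own after about $\lambda$ steps, so the mechanism is available only while $e^{\mu t}\le\lambda$.

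\subsection{The block construction}\label{sec:block}

The last step in the proof of survival is a comparison with oriented percolation, a method that goes back to Bramson and Durrett \cite{BD}. Let ${\cal L}=\{(j,i)\in\ZZ^2: i\ge0,\ j+i\text{ even}\}$, with edges from $(j,i)$ to $(j\pm1,i+1)$. Each site of $\cal L$ is open or closed. The system is \emph{$2$-dependent with density at least $1-\gamma$} if any $q$ sites at mutual $L^\infty$ distance larger than 2 are all closed with probability at most $\gamma^q$. By Theorems 4.1 and 4.2 of \cite{StFlour}, there is a $\gamma_0>0$ so that when $\gamma\le\gamma_0$,
\begin{align}
&P(\text{there is an infinite open path from }(0,0))\ge 19/20,\label{op1}\\
&\liminf_{i\to\infty}P(\text{there is an open path from level 0 to }(0,2i))\ge 19/20.\label{op2}
\end{align}

In most applications a block is declared open when the Poisson processes inside it guarantee success, whatever happens outside. That is not convenient here, since a well-timed infection from outside can spoil a favorable realization. Instead we treat the outside as an opponent who cannot see the future. Lemma \ref{product} shows that this is enough to multiply probabilities over disjoint intervals.

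\subsection{Extinction for small $\mu$}

\begin{theorem}\label{die}
There is an $A_1>0$ so that the following holds if $\mu$ is small and $\lambda\le\exp(e^{A_1/\mu})$. Starting from finitely many infected sites, the infection dies out almost surely. Starting from any configuration, $P(\xi_t(0)=1)\to0$.
\end{theorem}

A site that has no chance to lose immunity during a window of time can be infected at most once in that window, so it acts as a wall. Cutting the line with long-lived obstacles is the method used by Linker and Remenik \cite{LR} and by Huang and Durrett \cite{HD} to prove extinction of contact processes in slow environments. We use it on many time scales. There are three phases.

\begin{itemize}
\item {\bf Phase 1: times up to $1/(20\mu)$.} Most sites are walls. The chance that a given site is infected by a given family decays at a rate that is bounded below uniformly in $\lambda$.
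\item {\bf Phase 2: doubling the time.} In a window of length $t$ the walls are about $e^{\mu t}$ apart. Only the descendants this close to the edge of the territory that the family has visited can get out of it. Counting descendants by their distance from the edge, we show that a doubling lowers the decay rate by little more than $\mu$.
\item {\bf Phase 3: the top scale.} After $10^{-5}/\mu$ doublings the rate is still positive. The decay then outweighs the number of sites that the infection can reach, and the expected size of a family is less than $1/2$.
\end{itemize}

\subsection{Survival for small $\mu$}

\begin{theorem}\label{live}
There is an $A_2<\infty$ so that the following holds if $\mu$ is small and $\lambda\ge\exp(e^{A_2/\mu})$. Starting from any configuration with an infected site, the infection lasts forever with positive probability. There is a translation invariant stationary distribution with a positive density of infected sites.
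\end{theorem}

The proof has four ingredients.

\begin{itemize}
\item A long interval of infected sites keeps the infection alive for some time with probability close to 1, because its subintervals make many separate attempts.
\item By producing one fire after another, the rightmost infected site can wait until the territory ahead has lost its immunity, and then start a much longer fire. The time gained after each fire lowers the cost of waiting.
\item After $O(1/\mu)$ rounds we reach a number $Y$ so that any fire of length up to $e^{Y^3}$ can be produced with probability at least $e^{-Y}$.
\item From then on, multiplying the length of an interval by $e^{8Y}$ doubles the time for which it stays infected. An interval of length $e^{O(Y^2)}$ lives long enough to try many times to invade its neighbors, which gives the block event.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:grep} constructs the process and proves the product lemma. Theorem \ref{die} is proved in Section \ref{sec:die} and Theorem \ref{live} in Section \ref{sec:live}. Throughout, $\mu$ is smaller than an absolute constant, $C$ is an absolute constant that may change from line to line, and lengths of intervals are rounded to integers without comment. We often use
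\begin{equation}\label{poisson}
P(\text{Poisson}(\nu)\ge n)\le e^{-n}\quad\text{for }n\ge8\nu.
\end{equation}

\section{Graphical representation}\label{sec:grep}

The process is built from independent Poisson processes.
\begin{itemize}
\item For each ordered pair of neighbors $(x,y)$ there are \emph{arrows} at rate $\lambda$. An arrow infects $y$ if $x$ is infected and $y$ is susceptible.
\item At each site there are \emph{recovery marks} at rate 1, which turn a 1 into a $-1$.
\item At each site there are \emph{waning marks} at rate $\mu$, which turn a $-1$ into a 0.
\end{itemize}

\subsection{Families and walls}

Following the successful arrows backwards gives each infected space-time point a unique \emph{line of descent}. If $x$ is infected at time $s$, let $D_{s,t}(x)$ be the set of sites infected at time $t$ whose line of descent passes through $(x,s)$. The \emph{territory} of this family is the interval
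$$
J_{s,t}(x)=\bigcup_{s\le u\le t}D_{s,u}(x).
$$
Each end of the territory advances at rate at most $\lambda$. The \emph{depth} of a site in an interval is its distance from the complement, so at most $2r$ sites have depth $\le r$.

A site is a \emph{wall} for $[s,t]$ if it has no waning mark in $[s,t]$. Once a wall has been infected or immune at some time in $[s,t]$, it cannot be newly infected during the rest of this window.

\subsection{Driven processes}

A \emph{driven process} on an interval $B$, finite or infinite, is built from the marks in $B$ and the arrows that point into sites of $B$. An arrow coming from outside $B$ acts only when a switch at that end of $B$ is on. The switches may follow any rule that is predictable with respect to a filtration $\FF_t$ in which the marks and arrows are Poisson processes.

The restriction of $\xi_t$, or of any driven process, to a subinterval is a driven process. So is its continuation after a stopping time. Hence an estimate that holds for all driven processes can be applied conditionally at stopping times. We write $\zeta_B$ for the first time that $B$ contains no infected site.

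Call an event \emph{simple} for a finite interval $B$ if there are finitely many bounded time intervals such that the event is determined by the set of configurations seen in $B$ during each of them. An example is $\{\zeta_B\le s\}$.

\begin{lemma}\label{product}
Let $B_1,\dots,B_N$ be disjoint finite subintervals of the domain of a driven process, and let $E_i$ be a simple event for $B_i$. Suppose that $P(E_i)\le q$ for every driven process on $B_i$ with the given initial configuration. Then $P(E_1\cap\dots\cap E_N)\le q^N$.
\end{lemma}

\begin{proof}
We use the verification argument of dynamic programming, see e.g.\ \cite{FS}. Let $s$ be the last time that matters. Let $Z^i_t$ consist of the current configuration in $B_i$ and the sets of configurations seen so far in each of the time intervals. This takes finitely many values. It is updated deterministically at the endpoints of the time intervals. In between it is a jump process whose generator $G_i^a$ depends on the position $a\in\{0,1\}^2$ of the switches.

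Solve the Lipschitz system of ordinary differential equations
$$
\partial_tW_i+\max_aG_i^aW_i=0
$$
backwards from $W_i(s,\cdot)=1_{E_i}$, composing with the deterministic updates at the endpoints. If the switches always take a maximizing position, then $W_i(t,Z^i_t)$ is a martingale. It follows that $W_i\ge0$ and $W_i(0,Z^i_0)\le q$.

In the given process each transition changes a single site. If $a_i$ is the current position of the switches of $B_i$, then the drift of $\prod_iW_i(t,Z^i_t)$ is
$$
\sum_i\,(\partial_tW_i+G_i^{a_i}W_i)\prod_{j\ne i}W_j\le0 .
$$
So the product is a supermartingale, and its value at time $s$ is the indicator of $\cap_iE_i$.
\end{proof}

\section{Proof of Theorem \ref{die}}\label{sec:die}

\subsection{Phase 1: times up to $1/(20\mu)$}

\begin{lemma}\label{short}
Let $t\le1/(20\mu)$ and take walls for $[0,t]$. For any $\lambda$, any initial configuration, any infected site $x$ and any site $y$,
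\begin{align}
P(J_{0,t}(x)\setminus J_{0,t/2}(x)\text{ contains a wall})&\le Ce^{-t/40},\label{late}\\
P(y\in D_{0,t}(x))&\le Ce^{-t/40}.\label{point}
\end{align}
\end{lemma}

\begin{proof}
Take $x=0$. In this proof we generate the recovery marks at $v$, and the arrows leaving $v$, on a clock that runs only while $v$ is infected. This does not change the law of the process or of the lines of descent. On this clock let $e_v$ be the time of the first recovery mark and $f_v$ the time of the first arrow to the right. Let $m_v$ be the number of waning marks at $v$ in $[0,t]$, and let $U_v$ be the clock time of the $(m_v+1)$th recovery mark. Then $v$ is infected for a total time of at most $U_v$ during $[0,t]$.

For a site $z$ let $I(z)=[w^-,w^+]$, where $w^-<z<w^+$ are the nearest walls on the two sides. Call $v\ge1$ \emph{bad} if it is not susceptible at time 0 or if $e_v<f_v$. List the bad sites as $b_1<b_2<\cdots$ and put $b_0=0$. The bad sites are independent of the walls. The territory cannot extend beyond a bad wall, since such a site either never joins it or never infects its right neighbor. Fix $n$ and let
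$$
V=\sum_{v=1}^{b_n}\min(e_v,f_v),\qquad U=\sum_{v\in I(b_0)\cup\dots\cup I(b_n)}U_v .
$$

We claim that if one of $b_1,\dots,b_n$ is a wall, then every positive wall in $J_{0,t}(0)$ joins the territory by time $V+U$. Let $w_1<w_2<\cdots$ be these walls and $\tau_1<\tau_2<\cdots$ the times at which they join. All of the $w_i$ are $\le b_n$. A line of descent cannot return to a wall that it has left. So the line leading to $(w_i,\tau_i)$ stays in $I(0)$ before time $\tau_1$, and it stays in $[w_{i-1},w_i)$ between times $\tau_{i-1}$ and $\tau_i$.

If $[w_{i-1},w_i)$ contains a bad site $b$, then it lies in $I(b)$, and $\tau_i-\tau_{i-1}$ is at most the sum of the $U_v$ over it. Otherwise its sites are all susceptible at time 0. No infection can enter it from the left before $\tau_{i-1}$ or from the right before $\tau_i$. Its sites are therefore infected in order, each passing on the infection with its first arrow, and $\tau_i-\tau_{i-1}$ is the sum of the $f_v=\min(e_v,f_v)$ over it. Adding up proves the claim.

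We now estimate the three things that can go wrong. A site fails to be a wall with probability at most $1/20$, so the chance that none of $b_1,\dots,b_n$ is a wall is at most $20^{-n}$. Next, the sum of the $\min(e_v,f_v)$ up to the first $v$ with $e_v<f_v$ is exponential with mean 1. Thus $V$ is dominated by a sum of $n$ independent exponentials, and $Ee^{V/2}\le2^n$.

Finally, given the bad sites, the $e_v$ are independent and each is dominated by a sum of two independent mean 1 exponentials. Given the $m_v$ as well, the expectation of $e^{U_v/2}$ is therefore at most $2^{m_v+2}$. Reveal $m_{b_0},\dots,m_{b_n}$. Then, from each $b_i$ and in each direction, reveal sites one at a time until a wall or an already revealed site is met. This uncovers all of $\cup_iI(b_i)$. Since $\mu t\le1/20$,
$$
E\,2^{m_v+2}\le5,\qquad E\,[2^{m_v+2};m_v\ge1]=4(e^{\mu t}-e^{-\mu t})\le1/2 .
$$
Each of the $2(n+1)$ searches contributes a factor of at most $4\sum_{j\ge0}2^{-j}=8$, so $Ee^{U/2}\le320^{n+1}$. With $n=\lceil t/100\rceil$, the chance that a positive wall joins the territory in $(t/2,t]$ is at most
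$$
20^{-n}+P(V\ge t/4)+P(U\ge t/4)\le20^{-n}+2\cdot320^{n+1}e^{-t/8}\le Ce^{-t/40}.
$$
Negative walls are handled by symmetry, and \eqref{late} follows.

Suppose that $y\in D_{0,t}(0)$ and that no wall joins the territory in $(t/2,t]$. Then the line of descent of $y$ does not step onto a wall after time $t/2$, so it stays in $I(y)$. This forces $\sum_{v\in I(y)}U_v\ge t/2$. By the computation above with the single site $y$, that event has probability at most $320e^{-t/4}$, which gives \eqref{point}.
\end{proof}

\subsection{Phase 2: doubling the time}

Let
$$
K=\lfloor10^{-5}/\mu\rfloor,\quad t_k=\frac{2^k}{20\mu},\quad W=t_K^2,\quad L_k=\lceil We^{\mu t_k}\rceil,\quad H=\lceil e^{t_K/200}\rceil .
$$
Let $\GG_k$ be the event that for every $i\le k$ and every window $[pt_i,(p+1)t_i]\subset[0,t_k]$ with $p$ an integer, each interval of $L_i$ sites in $[-H,H]$ contains a wall for that window. A given interval fails with probability $(1-e^{-\mu t_i})^{L_i}\le e^{-W}$, so
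\begin{equation}\label{good}
P(\GG_K^c)\le2^{K+1}(2H+1)e^{-W}.
\end{equation}
For $r\ge1$ let $N_k(r)$ be the supremum, over initial configurations and infected sites $x$, of
$$
E\Big[\#\{y\in D_{0,t_k}(x):y\text{ has depth}\le r\text{ in }J_{0,t_k}(x)\};\ \GG_k,\ J_{0,t_k}(x)\subset[-H,H]\Big].
$$
Put $\beta_k=\sup_{r\ge1}N_k(r)/r$.

\begin{lemma}\label{double}
We have $\beta_0\le CW^2e^{-t_0/80}$, and $\beta_k\le3L_k\beta_{k-1}^2$ for $1\le k\le K$.
\end{lemma}

\begin{proof}
We begin with $k=0$. The event that a wall joins the territory in $(t_0/2,t_0]$ contributes at most $2rCe^{-t_0/40}$, by \eqref{late}. If no wall joins, then on $\GG_0$ each end of the territory moves by less than $L_0$ in the second half of the window. So a counted site $y$ is within $r+L_0$ of an endpoint of $J_{0,t_0/2}(x)$. Its ancestor $v$ at time $t_0/2$ has $|v-y|\le L_0$, since there is no wall strictly between them. These conditions leave at most $CrL_0^2$ pairs $(v,y)$, all known at time $t_0/2$. Applying \eqref{point} to each pair over the second half of the window proves the first bound.

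Now let $k\ge1$, $t=t_{k-1}$ and $L=L_k$. Consider a site $y$ counted in $N_k(r)$, and let $v$ be its ancestor at time $t$. Write $J=J_{0,t}(x)$ and $J'=J_{t,2t}(v)$. Both are contained in $J_{0,2t}(x)$, so $y$ has depth $\le r$ in $J'$.

Suppose that $v$ has depth greater than $L$ in $J$. On $\GG_k$ each of $[v-L,v-1]$ and $[v+1,v+L]$ contains a wall for $[0,2t]$. These walls were infected by time $t$, so they cannot be infected again, and $J'\subset(v-L,v+L)$. In this case $y$ has depth $\le\min(r,L)$ in $J'$, and $v$ has depth $\le r+L$ in $J$.

The event $\GG_k$ implies $\GG_{k-1}$ and its time shift by $t$. Separating the two cases for the depth of $v$ and using the Markov property at time $t$,
\begin{align*}
N_k(r)&\le N_{k-1}(L)N_{k-1}(r)+N_{k-1}(r+L)N_{k-1}(\min(r,L))\\
&\le\beta_{k-1}^2\,[Lr+(r+L)\min(r,L)]\le3Lr\beta_{k-1}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Phase 3: the top scale}

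Lemma \ref{double} gives
$$
\frac{\log\beta_k}{t_k}\le\frac{\log\beta_{k-1}}{t_{k-1}}+\mu+\frac{\log(6W)}{t_k}.
$$
For small $\mu$ we have $\log W\le2K$. Summing over $k$,
$$
\frac{\log\beta_K}{t_K}\le-\frac1{80}+K\mu+20\mu(3\log W+C)\le-\frac1{80}+121K\mu+C\mu\le-\frac1{100}.
$$

Suppose that $\lambda\le e^{t_K/400}$. This covers all $\lambda\le\exp(e^{A_1/\mu})$ if $A_1=10^{-5}/2$ and $\mu$ is small. Let $J=J_{0,t_K}(0)$. Each end of $J$ has advanced by at most a Poisson variable with mean $\lambda t_K\le H/8$. Hence $E|J|^2\le CH^2$, and $P(J\not\subset[-H,H])\le2e^{-H}$ by \eqref{poisson}. The Cauchy--Schwarz inequality and \eqref{good} now show that for every initial configuration
$$
E|D_{0,t_K}(0)|\le(H+1)e^{-t_K/100}+CH\big(P(\GG_K^c)+2e^{-H}\big)^{1/2}\le1/2 .
$$
By translation invariance and the Markov property, $E|D_{0,nt_K}(x)|\le2^{-n}$ for all $n$ and $x$. Thus every family dies out, which is the first conclusion. For the second, we sum over the possible ancestors $x$ of the origin and use \eqref{poisson} for those with $|x|>8\lambda t$:
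$$
P(\xi_t(0)=1)\le(16\lambda t+1)2^{-\lfloor t/t_K\rfloor}+2\sum_{n>8\lambda t}e^{-n}\to0 .
$$
This proves Theorem \ref{die}.

\section{Proof of Theorem \ref{live}}\label{sec:live}

\subsection{The frontier}

Consider a driven process on $[0,\infty)$ with no infected site in $[1,\infty)$ at time 0. Let $R_t$ be the largest site that has been infected by time $t$, with $R_t=0$ if no positive site has been. We call site $R_t$ the \emph{tip}. The frontier is \emph{running} when the tip is infected and site $R_t+1$ is susceptible. Site $i$ is a \emph{stop} if $i+1$ is immune at the moment $R$ reaches $i$. An \emph{$m$-fire} occurs at time $t$ if $R$ jumps at time $t$, $R_t\ge m$, and all sites in $(R_t-m,R_t]$ are infected.

Given $L\ge2$ and $n$, let $\chi$ be the first time that one of the following happens while $R<L$.
\begin{itemize}
\item[(a)] A site in $[0,L]$ recovers while the frontier is running.
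\item[(b)] The total time for which the frontier has been running reaches 1.
\item[(c)] The number of waning marks that have landed on the current site $R+1$ reaches $n$.
\end{itemize}
Put $\delta(n,L)=e^{-n}+2L^2/\lambda$.

\begin{lemma}\label{frontier}
If $n\ge8T$ then $P(\chi\le T)\le\delta(n,L)$. Before time $\chi$, and as long as $R\le L$, the following hold for every $m$.

(i) If $i\ge m$ and none of $i-m+1,\dots,i-1$ is a stop, then an $m$-fire occurs when $R$ reaches $i$.

(ii) In any time interval with no $m$-fire, $R$ increases by less than $nm$.
\end{lemma}

\begin{proof}
While the frontier is running, $R$ jumps at rate $\lambda$. So the expected running time before $R$ reaches $L$ is at most $L/\lambda$. Thus (a) has probability at most $(L+1)L/\lambda$ and (b) has probability at most $L/\lambda$. The marks in (c) form a Poisson process with rate $\mu$, and \eqref{poisson} applies.

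In the situation of (i) the frontier runs without interruption from $i-m+1$ to $i$, and nobody recovers meanwhile. For (ii), note that passing a stop takes one of the marks counted in (c), so at most $n-1$ stops are passed. By (i), a jump that is not an $m$-fire is either one of the first $m-1$ jumps or one of the $m-1$ jumps that follow a stop.
\end{proof}

We will track two properties. The first says that fires can be produced, and the second that they persist.

\mn
{\bf Property $\Fire(\ell,c,y,T)$.} Take any driven process on $[0,\infty)$ in which site 0 is the only infected site at time 0. Let $\tau$ be the time of the first $\ell$-fire and $\zeta=\zeta_{[0,\infty)}$. Then for every stopping time $\sigma$,
$$
E\big[e^{c(\tau\wedge\sigma)};\ \tau\wedge\sigma\le T,\ \tau\wedge\sigma<\zeta\big]\ge e^{-y}.
$$

\mn
{\bf Property $\Pers(m,t,\ep)$.} For every driven process on an interval $B$ of $m$ sites that are all infected at time 0, $P(\zeta_B\le t)\le\ep$.

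\mn
The number $c$ is the price of a unit of time. The weight $e^{c\tau}$ lets us compare a fire that comes early with one that comes late, and $\sigma$ lets us interrupt an attempt at any moment. Property $\Fire$ remains true if $c$, $y$ or $T$ is increased. An $\ell$-fire is also an $m$-fire for $m\le\ell$, and the time of the first $m$-fire can be included in $\sigma$. Therefore, for $m\le\ell$ and $0\le c'\le c$,
\begin{equation}\label{mono}
\Fire(\ell,c,y,T)\ \text{ implies }\ \Fire(m,c',y+(c-c')T,T).
\end{equation}

\subsection{Persistence in a finite interval}

In this subsection $n\ge8T$, $nm\ge5$, $L=nm+1$ and $\delta=\delta(n,L)$. We say that a configuration on $B$ has a \emph{gap} if some infected site has $2L$ uninfected sites of $B$ immediately to its left or immediately to its right.

\begin{lemma}\label{gap}
Assume $\Fire(m,c,y,T)$. Consider a driven process on a finite interval $B$ that has a gap at time 0. Let $\varphi$ be the first time that $B$ contains $m$ consecutive infected sites. For every $s\ge0$,
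$$
E\big[e^{c(\varphi\wedge s)};\ \varphi\wedge s\le T,\ \varphi\wedge s<\zeta_B\big]\ge e^{-y}-2e^{cs}\delta .
$$
\end{lemma}

\begin{proof}
By symmetry we may suppose that site 0 is infected and $1,\dots,2L$ are not. Let $\iota$ be the first time that site $L$ is infected. Define a driven process on $[0,\infty)$ with the same initial states and marks on $[0,L]$ and the same input at 0, and with susceptible sites and independent marks beyond $L$. Before time $\iota$ it agrees with the given process on $[0,L]$ and has no infection beyond $L-1$. In the same way, use $[L,2L]$ to define a reflected process on $(-\infty,2L]$.

If $\iota\le T\wedge\varphi$, then one of the two frontiers has moved $L-1=nm$ steps before time $\iota$ without an $m$-fire. By Lemma \ref{frontier} this has probability at most $2\delta$.

Apply $\Fire$ to the first auxiliary process with $\sigma=\varphi\wedge s\wedge\iota$. It has no $m$-fire before $\sigma$, so
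$$
E[e^{c\sigma};\ \sigma\le T,\ \sigma<\zeta]\ge e^{-y}.
$$
The part of this expectation where $\sigma=\iota$ is at most $2e^{cs}\delta$. On the rest, $\sigma=\varphi\wedge s<\zeta_B$.
\end{proof}

\begin{lemma}\label{box}
Assume $\Fire(m,c,y,T)$ and $\Pers(m,t,\ep)$ with $y\le ct$. For every driven process on an interval $B$ of $5nm$ sites with at least one infected site at time 0, and every $s\ge0$,
$$
P(\zeta_B>s)\ge e^{-y-cs}-(\lfloor s/t\rfloor+1)(\ep+2\delta).
$$
\end{lemma}

\begin{proof}
We use induction on $\lfloor s/t\rfloor$. Sites recover one at a time and $|B|\ge4L+1$, so a gap must appear before time $\zeta_B$. Wait until it does, and let $\varphi$ be the first time from then on that $B$ has $m$ consecutive infected sites. Waiting only increases the weight, so Lemma \ref{gap} gives
\begin{equation}\label{boxweight}
E[e^{c(\varphi\wedge s)};\ \varphi\wedge s<\zeta_B]\ge e^{-y}-2e^{cs}\delta .
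\end{equation}
On $\{\varphi<s\wedge\zeta_B\}$ we claim that
$$
P(\zeta_B>s\mid\FF_\varphi)\ge e^{-c(s-\varphi)}-\ep-\lfloor s/t\rfloor(\ep+2\delta).
$$
By $\Pers$, the infection lasts until time $\varphi+t$ with conditional probability at least $1-\ep$. This is enough if $s\le\varphi+t$. If not, we apply the induction hypothesis at time $\varphi+t$ and use $e^{-y-c(s-\varphi-t)}\ge e^{-c(s-\varphi)}$. Taking expectations in the claim and using \eqref{boxweight} finishes the proof.
\end{proof}

\subsection{Producing a longer fire}

Let $y_*=\mu^{-2}$.

\begin{lemma}\label{longer}
Let $a\ge\mu^{-3}$, $\ell'=e^a$, $T'=6a/\mu$ and $L=(\ell')^2$. Suppose that $8T'\le n\le\ell'/2$ and $\delta(n,L)\le e^{-20a/\mu}$.

(i) $\Fire(\ell',2,y_*,T')$ holds.

(ii) Assume $\Fire(\ell,c,y,T)$ and $\Pers(m,t,\ep)$, where $t>0$ and
$$
c\le2,\quad y\le ct,\quad T+t\le1.5a/\mu,\quad 2nm\le\ell,\quad L\ep\le e^{-20a/\mu}.
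$$
Then $\Fire(\ell',c,y+y_*,T')$ holds.
\end{lemma}

\begin{proof}
We prove the two parts together, putting $c=2$ and $y=0$ in (i). Let $\tau$ be the time of the first $\ell'$-fire and let $\sigma$ be a stopping time. Put $s=4a/\mu$ and $k=\lceil10/\mu\rceil$. Let $\beta$ be the earliest of the following \emph{accidents}.
\begin{itemize}
\item The time $\chi$ of Lemma \ref{frontier}.
\item The time $s$, if at least $k$ sites in $[1,L]$ are walls for $[0,s]$.
\item In (ii) only, a moment in $[u,u+t]$ at which $(R_u-m,R_u]$ has no infected site, where $u$ is the time of an $m$-fire with $R_u\le L$.
\end{itemize}
The second has probability at most $(Le^{-\mu s})^k=e^{-2ak}$. The third has probability at most $L\ep$, since there are at most $L$ such fires. Hence
\begin{equation}\label{accident}
P(\beta\le T')\le3e^{-20a/\mu}.
\end{equation}
Let $\sigma'=\sigma\wedge\tau\wedge\beta$. By Lemma \ref{frontier}(ii), $R<n\ell'\le L/2$ before time $\sigma'$.

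\mn
{\bf Step 1: waiting until time $s$.} We construct a stopping time $\rho\le\sigma'$ and an event $\EE\in\FF_\rho$ on which $\rho\le5.5a/\mu$, with
\begin{equation}\label{wait}
E[e^{c\rho};\EE]\ge e^{-y}.
\end{equation}
On $\EE\cap\{\rho<\beta\}$ we will have $\rho<\zeta$ and one of two outcomes: either $\rho=\sigma\wedge\tau$, or $\rho\ge s$ and the tip is infected at time $\rho$.

In (i), let $\rho=\sigma'\wedge s$. Unless $\sigma'$ comes first, the frontier reaches its first stop at a time $u\le1$ (possibly $u=0$). Let $\EE$ be the event that either $\sigma'$ comes first, or the tip stays infected and the next site stays immune throughout $[u,\rho]$. This situation ends at rate $1+\mu\le2$. Its indicator at time $v$, multiplied by $e^{(1+\mu)(v-u)}$, is a martingale, so optional stopping gives \eqref{wait}.

In (ii) we proceed in rounds. A round begins at a time $\rho_i$ at which the rightmost infected site $x_i$ satisfies $R_{\rho_i}-x_i<\ell$. The first round begins at time 0. Apply $\Fire(\ell,c,y,T)$ to the process on $[x_i,\infty)$ after time $\rho_i$, interrupted at $\sigma'$. Let $\varphi_i$ be the earlier of $\sigma'$ and the first $\ell$-fire of this process. The round \emph{succeeds} if $\varphi_i\le\rho_i+T$ and $[x_i,\infty)$ contains an infected site throughout $[\rho_i,\varphi_i]$. Thus
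\begin{equation}\label{round}
E[e^{c\varphi_i};\text{ success}\mid\FF_{\rho_i}]\ge e^{-y+c\rho_i}.
\end{equation}
If the round fails we give up. Suppose that it succeeds. If $\varphi_i<\sigma'$, then the fire has gone past $R_{\rho_i}$, so it is an $m$-fire for the whole process. Starting at time $\varphi_i$, we wait for the first of three things:
\begin{itemize}
\item[(1)] the time $\sigma'$;
\item[(2)] an $m$-fire at a time $\ge s$, possibly the one at $\varphi_i$;
\item[(3)] the end of a period of length $t$ that begins with an $m$-fire and contains no other.
\end{itemize}
Until an accident occurs, the interval of the latest $m$-fire contains an infected site during this wait. In cases (1) and (2) we stop, call the time $\rho$, and say that $\EE$ has occurred. In case (3), Lemma \ref{frontier}(ii) shows that $R$ has moved by less than $nm$ since the last $m$-fire. So there is an infected site at distance less than $nm+m\le\ell$ from the tip, and a new round begins at this time $\rho_{i+1}$.

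We have $\varphi_i+t\le\rho_{i+1}<s+t$. Therefore the number of rounds is bounded, and $\rho\le s+t+T\le5.5a/\mu$ on $\EE$. We now show by backward induction on $i$ that, when round $i$ begins,
$$
E[e^{c\rho};\EE\mid\FF_{\rho_i}]\ge e^{-y+c\rho_i}.
$$
After a successful round we either stop at a time $\ge\varphi_i$, or start a new round whose value is at least $e^{-y+c(\varphi_i+t)}\ge e^{c\varphi_i}$. In both cases the value is at least $e^{c\varphi_i}$, and \eqref{round} completes the induction. The first round gives \eqref{wait}.

\mn
{\bf Step 2: the long fire.} On $\EE\cap\{\rho<\sigma'\}$ the tip is infected at time $\rho\ge s$. The sites in $(R_\rho,L]$ have never been infected, so those that are immune are walls for $[0,s]$. There are fewer than $k$ of them.

Say that a stop is \emph{passed quickly} if, while the tip is there, the next site gets a waning mark within one unit of time and before the tip recovers. If site $R_\rho+1$ is immune at time $\rho$, we count $R_\rho$ as a stop reached at time $\rho$. A stop is passed quickly with conditional probability
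$$
\frac{\mu}{1+\mu}(1-e^{-(1+\mu)})\ge\mu/4 .
$$
Let $\EE'$ be the event that $\EE$ occurs and, if $\rho<\sigma'$, each of the first $k$ stops that is reached from time $\rho$ on is passed quickly. By \eqref{wait} and the strong Markov property,
$$
E[e^{c\rho};\EE']\ge(\mu/4)^ke^{-y}.
$$

Suppose that $\EE'$ occurs, $\beta>T'$ and $\rho<\sigma'$. Then the tip stays infected while $R$ advances by $(k+1)\ell'<L/2$, and this takes at most $k+1$ units of time. One of the $k+1$ successive groups of $\ell'$ sites contains no stop. Lemma \ref{frontier}(i) gives $\tau\le\rho+k+1\le T'$.

Thus on all of $\EE'\cap\{\beta>T'\}$ we have $\rho\le\tau\wedge\sigma\le T'$ and $\tau\wedge\sigma<\zeta$. Using \eqref{accident}, the expectation in the definition of $\Fire$ is at least
$$
(\mu/4)^ke^{-y}-3e^{2T'}e^{-20a/\mu}=(\mu/4)^ke^{-y}-3e^{-8a/\mu}.
$$
This is at least $e^{-y-y_*}$, because $y\le ct\le3a/\mu$ and $k\log(4/\mu)+1\le y_*\le a$.
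\end{proof}

\subsection{Lowering the price of time}

Let $\kappa=10^5$ and
$$
a_j=\kappa^j\mu^{-3},\quad \ell_j=e^{a_j},\quad m_j=\ell_j^{1/2},\quad n_j=\ell_j^{1/4},\quad T_j=6a_j/\mu,\quad \ep_j=\exp(-\ell_j^{1/5}).
$$
Starting from $c_0=2$ and $y_0=y_*$, define
$$
t_j=\frac{a_j}{8c_j+\mu/\kappa},\qquad c_{j+1}=\frac{y_j+c_jT_j}{T_j+t_j},\qquad y_{j+1}=2c_{j+1}t_j .
$$
Note that $t_j\le a_{j+1}/\mu$ and $c_jt_j\le a_j/8$. The definition of $c_{j+1}$ can be written as
\begin{equation}\label{balance}
y_j+(c_j-c_{j+1})T_j=c_{j+1}t_j .
\end{equation}
We claim that
\begin{equation}\label{ybound}
y_*\le y_j\le2c_jt_j/\kappa .
\end{equation}
This holds for $j=0$ when $\mu$ is small. If it holds for $j$, then $c_{j+1}\le c_j$ and hence $t_{j+1}\ge\kappa t_j$, which gives the upper bound for $j+1$. The lower bound follows since \eqref{balance} implies $c_{j+1}t_j\ge y_j\ge y_*$.

Put $j_1=\lceil101/\mu\rceil$ and $j_2=20j_1$. From now on we assume that
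\begin{equation}\label{lambda}
\lambda\ge\exp(a_{j_2}^2).
\end{equation}
Since $a_{j_2}^2\le e^{A_2/\mu}$ for an absolute constant $A_2$, it is enough to prove the theorem under this assumption.

\begin{lemma}\label{scales}
$\Fire(\ell_j,c_j,y_j,T_j)$ and $\Pers(m_j,t_j,\ep_j)$ hold for $0\le j\le j_2$.
\end{lemma}

\begin{proof}
For $j=0$ the first property is Lemma \ref{longer}(i) with $n=n_0$. The second holds because each of the $m_0$ sites independently has no recovery mark by time $t_0\le a_0/16$ with probability at least $\ell_0^{-1/16}$.

Assume the result for some $j<j_2$. By \eqref{mono} and \eqref{balance} we have
\begin{equation}\label{cheaper}
\Fire(\ell,c_{j+1},c_{j+1}t_j,T_j)\quad\text{for all }\ell\le\ell_j .
\end{equation}
We apply Lemma \ref{longer}(ii) with $a=a_{j+1}$, $\ell=\ell_j$, $m=m_j$, $t=t_j$ and $n=n_j$. Its conditions on $\ep_j$ and $\delta(n_j,\ell_{j+1}^2)$ hold by \eqref{lambda} and because $\ell_j^{1/5}$ is much larger than $a_{j+1}/\mu$. The other conditions are immediate from the definitions. As $y_*\le c_{j+1}t_j$, we get $\Fire(\ell_{j+1},c_{j+1},y_{j+1},T_{j+1})$.

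Next use \eqref{cheaper} with $\ell=m_j$ in Lemma \ref{box}. Since $c_{j+1}(t_j+t_{j+1})\le a_{j+1}/4$, an interval $B$ of $5n_jm_j\le\ell_j$ sites with an infected site has
$$
P(\zeta_B>t_{j+1})\ge\ell_{j+1}^{-1/4}-(t_{j+1}+1)\big(\ep_j+2\delta(n_j,\ell_j)\big)\ge\tfrac12\ell_{j+1}^{-1/4}.
$$
An interval of $m_{j+1}$ sites contains at least $\ell_{j+1}^{1/2-1/\kappa}$ disjoint intervals of this length. By Lemma \ref{product}, the chance that each of them loses its infection at some time up to $t_{j+1}$ is at most $\exp(-\frac12\ell_{j+1}^{1/4-1/\kappa})\le\ep_{j+1}$.
\end{proof}

It remains to see how fast $c_j$ falls. By \eqref{ybound},
$$
c_{j+1}\le c_j\,\frac{T_j/t_j+2/\kappa}{T_j/t_j+1},\qquad\text{where}\quad T_j/t_j=48c_j/\mu+6/\kappa .
$$
It follows that $c_j-c_{j+1}\ge\min(c_j,\mu)/50$, and so $c_{j_1}\le\mu/(8\kappa)$. For $j\ge j_1$ we then have $T_j/t_j\le12/\kappa$ and $c_{j+1}\le14c_j/\kappa$. Since $14\le\kappa^{1/4}$,
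$$
y_{j_2}+c_{j_2}T_{j_2}\le8c_{j_2}a_{j_2}/\mu\le8a_{j_1}14^{j_2-j_1}\le8a_{j_1}a_{j_2}^{1/4}\le a_{j_2}^{1/3}.
$$
Let $Y=a_{j_2}^{1/3}$ and $T=e^Y\ge T_{j_2}$. Lemma \ref{scales} and \eqref{mono} with $c'=0$ show that
\begin{equation}\label{key}
\Fire(\ell,c,Y,T)\ \text{ holds for all }\ell\le e^{Y^3}\text{ and }c\ge0 .
\end{equation}

\subsection{Intervals that stay infected for a long time}

Let $n=e^{2Y}$, $N=e^{4Y}$ and $\ep=e^{-Y^5}$. Since $\lambda\ge e^{Y^6}$, we have $\delta(n,L)\le\ep$ for all $L\le e^{Y^3}$. Put $b_i=5ne^{8Y(i+1)}$.

\begin{lemma}\label{life}
Let $0\le i\le10Y$. Suppose that in a driven process each of $N$ disjoint intervals of length $b_i$ contains an infected site at time 0. Then with probability at least $1-\ep$, one of them contains an infected site throughout $[0,2^{i+1}]$.
\end{lemma}

\begin{proof}
Property $\Pers(e^{8Y},1,\ep)$ holds because each site avoids recovery for one unit of time with probability $1/e$. Suppose that $\Pers(e^{8Y(i+1)},2^i,\ep)$ holds. By \eqref{key} we can use Lemma \ref{box} with $c=Y/2^i$ and $s=2^{i+1}$. For an interval $B$ of length $b_i$ with an infected site it gives
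$$
P(\zeta_B>2^{i+1})\ge e^{-3Y}-9\ep\ge\tfrac12e^{-3Y}.
$$
By Lemma \ref{product}, $N$ such intervals all fail with probability at most $\exp(-e^Y/2)\le\ep$. This is the conclusion for $i$. Since $Nb_i\le e^{8Y(i+2)}$, it also gives $\Pers(e^{8Y(i+2)},2^{i+1},\ep)$, and the induction continues.
\end{proof}

\subsection{The block event}

Fix $i_0=\lceil9Y\rceil$ and put
$$
\Theta=2^{i_0}\ge e^{6Y},\qquad b=b_{i_0},\qquad m=(N+1)b,\qquad L=nm+1.
$$
Let $M$ be a multiple of $b$ between $3NL$ and $4NL$. Then $\log M\le CY^2$, so \eqref{key} covers all the lengths used below. Divide $Q_j=[jM,(j+1)M)$ into cells of length $b$. Call $Q_j$ \emph{rich} if at least $N$ of its cells contain an infected site. Say that $Q_j$ is \emph{alive in period $i$} if it contains an infected site at all times in $[i\Theta,(i+1)\Theta]$.

\begin{lemma}\label{block}
For every driven process on $Q_{-1}\cup Q_0\cup Q_1$, the probability that $Q_0$ is alive in period 0 but one of $Q_{\pm1}$ is not alive in period 1 is at most $4\ep$.
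\end{lemma}

\begin{proof}
Suppose that at some moment $Q_0$ contains an infected site and $Q_1$ does not. Let $x$ be the rightmost infected site of $Q_0$. Until $Q_1$ is first infected, the process on the part of $Q_0$ from $x$ on agrees with a driven process on $[x,\infty)$ that has no infection to the right of $x$ initially. An $M$-fire in that process reaches $Q_1$. So by \eqref{key} with $c=0$ and $\sigma=\infty$, $Q_1$ gets an infected site within time $T$ with probability at least $e^{-Y}$.

Suppose next that $Q_1$ contains an infected site but is not rich. The cells with no infected site cover more than $2NL$ sites and form at most $N$ intervals, so $Q_1$ has a gap. Apply Lemma \ref{gap} with $c=0$ and $s=T+1$. With probability at least $e^{-Y}-2\ep$, $Q_1$ contains $m$ consecutive infected sites within time $T$, and is then rich.

Thus whenever $Q_0$ contains an infected site, $Q_1$ is rich at some point in the next $2T$ units of time with conditional probability at least $\frac12e^{-2Y}$. Period 0 contains at least $e^{5Y}/3$ disjoint time intervals of length $2T$. So the probability that $Q_0$ is alive in period 0 while $Q_1$ is never rich in that period is at most $\exp(-e^{3Y}/6)\le\ep$. Once $Q_1$ is rich, Lemma \ref{life} shows that it contains an infected site for the next $2\Theta$ units of time with probability at least $1-\ep$. The same argument applies to $Q_{-1}$.
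\end{proof}

\mn
\textit{Proof of Theorem \ref{live}.} Declare $(j,i)\in\cal L$ closed if $Q_j$ is alive in period $i$ but one of $Q_{j\pm1}$ is not alive in period $i+1$. This is a simple event for $Q_{j-1}\cup Q_j\cup Q_{j+1}$.

Take $q$ sites of $\cal L$ at mutual distance larger than 2. At least half of them have levels of the same parity. Among these, the sites on one level use disjoint intervals of space, and different levels use time intervals that do not overlap. By Lemmas \ref{product} and \ref{block} and the Markov property, they are all closed with probability at most $(4\ep)^{q/2}$. For small $\mu$ the system is therefore $2$-dependent with density at least $1-\gamma_0$.

Start with all of $Q_0$ infected. By Lemma \ref{life}, $Q_0$ is alive in period 0 with probability at least $1-\ep$. If in addition there is an infinite open path from $(0,0)$, then $Q_j$ is alive in period $i$ for every $(j,i)$ on the path. By \eqref{op1} the infection lasts forever with probability at least $0.9$. From any configuration with an infected site there is a positive probability that all of $Q_0$ is infected at time 1, so the first conclusion follows.

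For the second, start with every site infected, and declare $(j,0)$ closed also when $Q_j$ is not alive in period 0. This only replaces $4\ep$ by $5\ep$. By \eqref{op2}, $Q_0$ is alive in period $2i$ with probability at least $0.9$ for all large $i$. The process is Feller, so any subsequential limit of the time averages of the law of $\xi_t$ is a translation invariant stationary distribution. In such a limit, $Q_0$ contains an infected site with probability at least $0.45$. \qed

\end{document}
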